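\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}
\DeclareMathOperator{\adj}{adj}
\newcommand{\CP}{\mathbb{CP}}

\title{A Gram determinant for the Kowalevski equation\\ and the Poncelet porism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dragovi\'c showed that the equation of a pencil of conics in Darboux
coordinates defines an elliptic two-valued group, that the Kowalevski
change of variables is the infinitesimal form of its operation, and
that its associativity is equivalent to the Great Poncelet Theorem for
triangles. We give a short proof of these results from the Gram
determinant of three tangents to a conic. If one of the three is a
common tangent of the pencil, the determinant identifies the pencil
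equation with the two-valued operation. If they are arbitrary, it
proves associativity. No normal forms, addition formulae or elliptic
functions are used. Both the Poncelet theorem and the associativity of
addition on a cubic are obtained along the way.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Our aim is to prove the main result of Dragovi\'c's paper \cite{Dr} by
linear algebra in dimension three. That paper recognizes the
fundamental equation of the Kowalevski top \cite{Kow} as a case of the
equation
$$
F(s,x,y)=0
$$
of a tangential pencil of conics. Here $s$ selects a conic of the
pencil, and $x,y$ select two tangents to a fixed conic $C$ of the
pencil. For a pencil in general position, the following is established
there (Theorems 1, 4, 5 and 7 of the arXiv version).

\begin{itemize}
\item The discriminants of $F$ factor through a quartic $P(x)$ and a
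cubic $J(s)$.
\item After a fractional-linear change of $x$ and $y$, the equation
$F=0$ is the law of the two-valued coset group
$(\Gamma_2,\mathbb Z_2)$ of the curve $\Gamma_2:t^2=J(s)$. The
Kowalevski change of variables is the infinitesimal form of this law.
\item Associativity of this group, and of its action on
$\Gamma_1:u^2=P(x)$, is equivalent to the Great Poncelet Theorem
\cite{Pon} for triangles.
\end{itemize}

We prove all three statements. The differential equations generalizing
the top, also studied in \cite{Dr}, are not considered here.

In \cite{Dr} the group law is found by transforming the quartic to
Weierstrass form, computing the transformed coefficients of $F$, and
comparing its roots with the addition formula. The Poncelet theorem is
then quoted and applied to a configuration of seven tangents. For a
cubic already in normal form, with its group law taken as known, there
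is a short derivation of the two-valued law in \cite{BGR} and
\cite[Proposition 3.1]{Bu2}; to apply it to a pencil, one still has to
transform $F$. Short proofs of Poncelet theorems are given in
\cite{BB}, using translations of an elliptic curve, and, for coaxal
circles, in \cite{AK}, using Jacobi functions.

The present proof rests on one lemma, {\bf used twice}. To two points
$M,N$ of $\Gamma_1$ we attach, by linear equations, a point
$\delta(M,N)$ of $\Gamma_2$. A Gram determinant shows that
$$
\delta(M_1,M_2),\quad \delta(M_2,M_3),\quad \delta(M_3,M_1)
\quad\text{are collinear.}
$$
Taking $M_1$ to be a branch point gives the isomorphism
$\Gamma_1\simeq\Gamma_2$ and the formula $\delta(M,N)=N-M$, from which
the two-valued law is read off. Taking the three points arbitrary then
gives associativity. The polynomial $F$ is never expanded. Moreover,
associativity enters only in the last lines, so its equivalence with
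the Poncelet theorem is derived in both directions before either is
known to be true.

The ingredients are classical. The determinant in Lemma
\ref{lem:gram} is a dual, homogeneous form of the computation behind
Cayley's closure condition, found in Salmon \cite{Sa}. The
correspondence between Poncelet triangles and collinear points of
Cayley's cubic is developed by Lebesgue \cite{Le}; see the account in
\cite{DR}. This is the closest earlier argument. The first coordinate
of $\delta$ is the expression of Euler and Weierstrass, which was
interpreted by Weil \cite{We} and applied to the top by Jurdjevic
\cite{Ju}. The model of $\Gamma_1$ as an intersection of two quadrics
is the one used in \cite{BB}, and Lemma \ref{lem:ceva} is a form of
Ceva's theorem. Our contribution is the way they are combined, in
particular the use of a common tangent as a side of the triangle in
place of the reduction to normal form.

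Section \ref{sec:gram} treats Gram determinants of two and of three
tangents. Section \ref{sec:group} derives the two-valued law and the
Kowalevski change of variables. Section \ref{sec:pon} deals with
associativity and the Poncelet theorem. We work over $\mathbb C$.

\section{Pencils of conics and Gram determinants}\label{sec:gram}

\subsection{Two tangents: discriminant separability}

For line coordinates $w,w'\in\mathbb C^3$ put
$$
\langle w,w'\rangle_s=w^TA_sw',\qquad
A_s=\begin{pmatrix}
a_0&a_1&a_5-2s\\ a_1&a_2+s&a_3\\ a_5-2s&a_3&a_4
\end{pmatrix}.
$$
The pencil consists of the conics $C_s$ with tangential equations
$\langle w,w\rangle_s=0$, together with
$C=C_\infty: w_2^2-4w_1w_3=0$. The tangents to $C$ are
$\ell_x=(x^2,-2x,1)$ and $\ell_\infty=(1,0,0)$. We have
$$
\ell_x\times\ell_y=2(y-x)\,z,\qquad z=\Bigl(1,\frac{x+y}2,xy\Bigr),
$$
and $(x,y)$ are called the {\it Darboux coordinates} of the point $z$.
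For $x=y$, the intersection $\ell_x\cap\ell_y$ is understood to be $z$,
the point of contact. The point equation of $C_s$ is
$$
F(s,x,y):=-z^T\adj(A_s)\,z=0.
$$
This $F$ is the bordered determinant of \cite{Dr}. We regard it as a
form of degree two in each of $s,x,y\in\CP^1$. Put
$$
R(x,y)=\langle\ell_x,\ell_y\rangle_0,\qquad P(x)=R(x,x),\qquad
J(s)=-\det A_s=4s^3+\cdots.
$$
(In \cite{Dr} the cubic is written with the opposite sign. The
substitution $t\mapsto it$ identifies the two curves $t^2=\pm J(s)$.)
Then
\begin{equation}\label{eq:pair}
\langle\ell_x,\ell_y\rangle_s=R(x,y)-2s(x-y)^2.
\end{equation}
The zeros of the binary quartic $P$ give the common tangents of the
pencil. As in \cite{Dr}, we assume {\it general position}: these four
tangents are distinct.

\begin{theorem}\label{th:disc}
The discriminants of $F$ with respect to $s$, $y$ and $x$ are
$$
P(x)P(y),\qquad J(s)P(x),\qquad J(s)P(y).
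$$
\end{theorem}

\begin{proof}
For a symmetric $3\times3$ matrix $S$, Lagrange's identity reads
\begin{equation}\label{eq:lagrange}
(a^TSa)(b^TSb)-(a^TSb)^2=(a\times b)^T\adj(S)\,(a\times b).
\end{equation}
With $S=A_s$, $a=\ell_x$, $b=\ell_y$ it gives
$$
4(x-y)^2F=\bigl(R-2s(x-y)^2\bigr)^2-P(x)P(y).
$$
Hence
\begin{equation}\label{eq:F}
F=(x-y)^2s^2-R(x,y)\,s+H(x,y),\qquad R^2-4(x-y)^2H=P(x)P(y).
\end{equation}
Next, $z=a+yb$ with $a=(1,x/2,0)$, $b=(0,1/2,x)$, and
$a\times b=\ell_x/2$. Apply (\ref{eq:lagrange}) to $S=\adj A_s$, for
which $\adj S=-J(s)A_s$. The discriminant in $y$ is $-4$ times the
left side, so it equals $J(s)P(x)$. The third formula follows by
symmetry.
\end{proof}

\subsection{Three tangents: collinear points of a cubic}

Let $\Gamma_1$ be the curve of pairs $M=(\ell,u)$, taken up to a common
factor, where $\ell$ is a tangent to $C$ and
$u^2=\langle\ell,\ell\rangle_0$. We call $M$ a {\it lift} of $\ell$.
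This is the smooth genus one curve $u^2=P(x)$, and $u=0$ exactly over
the common tangents. Note that $\langle\ell,\ell\rangle_s=u^2$ for all
$s$. Let $\Gamma_2$ be the projective cubic $t^2=J(s)$.

Take lifts $M=(\ell,u)$ and $N=(m,v)$ of two distinct tangents. By
(\ref{eq:lagrange}),
\begin{equation}\label{eq:incid}
\ell\cap m\in C_s\iff\langle\ell,m\rangle_s=\pm uv.
\end{equation}
Define $\delta(M,N)=(s,t)$ by
\begin{equation}\label{eq:delta}
\langle\ell,m\rangle_s=-uv,\qquad A_s(v\ell+um)=t\,\ell\times m.
\end{equation}
The first equation has degree exactly one in $s$, so it determines
$s$. It implies
$$
\langle v\ell+um,\ell\rangle_s=\langle v\ell+um,m\rangle_s=0.
$$
Thus $A_s(v\ell+um)$ is a multiple of $\ell\times m$, and the second
equation determines $t$. Rescaling $M$ or $N$ does not change $(s,t)$,
and $\delta(N,M)=(s,-t)$.

\begin{lemma}\label{lem:gram}
Let $M_1,M_2,M_3$ be lifts of three distinct tangents. Then
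$\delta(M_1,M_2)$, $\delta(M_2,M_3)$, $\delta(M_3,M_1)$ are the three
intersection points, counted with multiplicity, of $\Gamma_2$ with a
line.
\end{lemma}

\begin{proof}
Write $M_i=(\ell_i,u_i)$. For each cyclic permutation $(i,j,k)$ of
$(1,2,3)$ put
$$
(s_k,t_k)=\delta(M_i,M_j),\qquad
\alpha_k(s)=\langle\ell_i,\ell_j\rangle_s+u_iu_j.
$$
So $\alpha_k$ has degree one and vanishes at $s_k$. Three distinct
tangents to $C$ are not concurrent, hence
$\Delta=\det(\ell_1,\ell_2,\ell_3)\ne0$. Their Gram determinant is
$$
-\Delta^2J(s)=
\begin{vmatrix}
u_1^2&\alpha_3-u_1u_2&\alpha_2-u_1u_3\\
\alpha_3-u_1u_2&u_2^2&\alpha_1-u_2u_3\\
\alpha_2-u_1u_3&\alpha_1-u_2u_3&u_3^2
\end{vmatrix}
=2\alpha_1\alpha_2\alpha_3-\lambda^2,
$$
where $\lambda(s)=u_1\alpha_1+u_2\alpha_2+u_3\alpha_3-2u_1u_2u_3$.
Therefore the line $\Delta t=\lambda(s)$ meets $\Gamma_2$ at the
points with abscissae $s_1,s_2,s_3$. Since $\alpha_3(s_3)=0$,
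(\ref{eq:delta}) gives
$$
\lambda(s_3)=\langle u_2\ell_1+u_1\ell_2,\ell_3\rangle_{s_3}
=t_3\,(\ell_1\times\ell_2)\cdot\ell_3=\Delta t_3.
$$
By cyclic symmetry, the ordinates of the three points are
$t_1,t_2,t_3$.
\end{proof}

Fix a finite zero $x_0$ of $P$, and let $M_0=(\ell_{x_0},0)$.

\begin{proposition}\label{prop:iso}
The function
$$
\mu(x)=\frac{R(x_0,x)}{2(x-x_0)^2}
$$
is a fractional-linear transformation. The cubic $\Gamma_2$ is smooth,
and $\varphi(M)=\delta(M_0,M)$ extends to an isomorphism
$\Gamma_1\to\Gamma_2$. It covers $\mu$ and turns $u\mapsto-u$ into
$t\mapsto-t$.
\end{proposition}

\begin{proof}
The polynomial $R(x_0,x)$ has degree at most two. At $x_0$ it
vanishes, and its derivative is $P'(x_0)/2\ne0$ by the symmetry of $R$.
This proves the first claim. By (\ref{eq:pair}) and (\ref{eq:delta}),
$\varphi(\ell_x,u)=(\mu(x),u\rho(x))$ with $\rho$ rational. By Lemma
\ref{lem:gram} this point lies on $\Gamma_2$, so $\rho\not\equiv0$
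and $\varphi$ is birational. Thus the irreducible cubic $\Gamma_2$ has
genus one and is smooth. A birational map of smooth projective curves
is an isomorphism.
\end{proof}

\section{The two-valued group and the Kowalevski change of
variables}\label{sec:group}

\subsection{Defining notions}

Let $O$ be the point at infinity of $\Gamma_2$, and write
$-(s,t)=(s,-t)$ and $\pi(s,t)=s$. {\it Chord addition} is defined by
$X+Y=-Z$ whenever a line cuts out $X,Y,Z$. It is a morphism
$\Gamma_2\times\Gamma_2\to\Gamma_2$. Writing $X-Y$ for $X+(-Y)$, we
have directly from the definition
$$
X+Y=Y+X,\quad X+O=X,\quad -(X+Y)=(-X)+(-Y),\quad (X+Y)-Y=X.
$$
We use these rules freely. {\it We do not assume associativity.}

For $p=\pi(X)$ and $q=\pi(Y)$ define the unordered pair
$$
p*q=[\pi(X+Y),\pi(X-Y)].
$$
This is the operation of the coset group $(\Gamma_2,\mathbb Z_2)$ on
$\CP^1$; see \cite{BN}, \cite{Bu1} for the general theory. The
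relation $r\in p*q$ says that $p,q,r$ are the abscissae of three
points cut out by a line, so it is symmetric in $p,q,r$. We have
$\infty*p=[p,p]$ and $\infty\in p*p$. The only remaining axiom of a
two-valued group is {\it associativity}, the equality of the
four-element multisets $(p*q)*r$ and $p*(q*r)$.

From now on we identify $\Gamma_1$ with $\Gamma_2$ by $\varphi$. For
$p=\pi(X)$ and $M\in\Gamma_1$ put
$$
p\circ M=[M+X,M-X].
$$
Clearly $\infty\circ M=[M,M]$. The only remaining axiom of an action
is its {\it associativity}, $q\circ(p\circ M)=(q*p)\circ M$.

\subsection{The pencil equation as the two-valued law}

Apply Lemma \ref{lem:gram} to $M_0,M,N$. The points $\varphi(M)$,
$\delta(M,N)$, $-\varphi(N)$ are collinear, that is,
\begin{equation}\label{eq:diff}
\delta(M,N)=N-M.
\end{equation}
If $M$ or $N$ equals $M_0=O$, this is the definition of $\varphi$. So
(\ref{eq:diff}) holds for lifts of any two distinct tangents.

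\begin{theorem}\label{th:law}
For all $s,x,y\in\CP^1$,
\begin{equation}\label{eq:law}
F(s,x,y)=0\iff s\in\mu(x)*\mu(y).
\end{equation}
Thus the roots of $F(\,\cdot\,,\mu^{-1}(p),\mu^{-1}(q))$ form the pair
$p*q$. If $M$ is a lift of $\ell_x$, the roots of $F(p,x,\,\cdot\,)$
are the parameters of the two tangents under $p\circ M$.
\end{theorem}

\begin{proof}
Let $x\neq y$, and let $M,N$ be lifts of $\ell_x,\ell_y$. By
(\ref{eq:incid}), the roots in $s$ are the abscissae of $\delta(M,N)$
and $\delta(-M,N)$. By (\ref{eq:diff}) these are $\pi(N-M)$ and
$\pi(N+M)$, as required.

The case $x=y$ follows because each side of (\ref{eq:law}) defines a
subset of $(\CP^1)^3$ which is the closure of its part with $x\neq y$.
Indeed, the surface $x=y$ is not a component of $F=0$, since
$F(s,x,x)=-P(x)s+H(x,x)\not\equiv0$. The right side defines the image
of the compact surface $\Gamma_1\times\Gamma_1$ under the continuous
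map $(M,N)\mapsto(\pi(N-M),x,y)$, and the pairs with $x\ne y$ are
dense in that surface.

Multiplicities agree because an unordered pair is determined by its
underlying set. The last claim follows from the symmetry of the
relation $r\in p*q$.
\end{proof}

\subsection{The infinitesimal form}

\begin{theorem}\label{th:kow}
Let $M=(\ell_x,u)$, $N=(\ell_y,v)$ and $(s_\pm,t_\pm)=N\pm M$, so that
$s_\pm$ are the roots of $F(\,\cdot\,,x,y)$. Then, with a constant
sign $\varepsilon$,
$$
\frac{dy}{v}+\frac{dx}{u}=\varepsilon\,\frac{ds_+}{t_+},\qquad
\frac{dy}{v}-\frac{dx}{u}=\varepsilon\,\frac{ds_-}{t_-}.
$$
\end{theorem}

\begin{proof}
At a root of a quadratic polynomial, the derivative is a square root
of the discriminant. So Theorem \ref{th:disc} gives $F_s=\pm uv$,
$F_x=\pm t_-v$, $F_y=\pm t_-u$ at $(s_-,x,y)$. The signs are constant,
since $\Gamma_1\times\Gamma_1$ is irreducible. Dividing $dF=0$ by
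$t_-uv$, we get $ds_-/t_-=\varepsilon\,dy/v+\varepsilon'dx/u$.
Exchanging $M$ and $N$ negates the left side, so
$\varepsilon'=-\varepsilon$. Replacing $M$ by $-M$ gives the formula
for $s_+$.
\end{proof}

With $u=\sqrt{P(x)}$, $v=\sqrt{P(y)}$ and
$\varepsilon t_\pm=\sqrt{J(s_\pm)}$, these formulae are {\it the
Kowalevski change of variables}. It is therefore the differential of
the action $\pi(M)\circ N=[N+M,N-M]$ and, through $\mu$, of the
operation $*$. As observed in \cite{Dr}, the top itself corresponds to
$a_0=-2$, $a_1=a_5=0$, $a_2=3l_1$, $a_3=-2cl$, $a_4=2(c^2-k^2)$, where
$l_1,l,c,k$ are Kowalevski's constants.

\section{Associativity and the Poncelet porism}\label{sec:pon}

Consider a triangle whose sides $\ell_1,\ell_2,\ell_3$ are distinct
tangents to $C$. Suppose that, for cyclic $(i,j,k)$, the vertex
$\ell_i\cap\ell_j$ lies on a smooth conic $C_{s_k}$. We call it a {\it
Poncelet triangle} for these conics if their tangents at the three
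vertices are not concurrent.

\begin{lemma}\label{lem:ceva}
Such a triangle is a Poncelet triangle if and only if no side is a
common tangent of the pencil and the sides have lifts $M_i$ with
$s_k=\pi(M_j-M_i)$ for all cyclic $(i,j,k)$.
\end{lemma}

\begin{proof}
Choose any lifts $(\ell_i,u_i)$. By (\ref{eq:incid}),
$\langle\ell_i,\ell_j\rangle_{s_k}=-\varepsilon_ku_iu_j$ with
$\varepsilon_k=\pm1$. Put $\tau_k=u_j\ell_i+\varepsilon_ku_i\ell_j$.
This vector is nonzero, since otherwise the nondegenerate form
$\langle\,,\rangle_{s_k}$ would vanish on a plane. It is orthogonal to
$\ell_i$ and $\ell_j$ for this form. So the pole $A_{s_k}\tau_k$ of
the line $\tau_k$ is the vertex $\ell_i\cap\ell_j$, and $\tau_k$ is
the tangent to $C_{s_k}$ there. In the basis $\ell_1,\ell_2,\ell_3$,
the determinant of $\tau_3,\tau_1,\tau_2$ is
$$
\begin{vmatrix}
u_2&\varepsilon_3u_1&0\\ 0&u_3&\varepsilon_1u_2\\ \varepsilon_2u_3&0&u_1
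\end{vmatrix}
=u_1u_2u_3\,(1+\varepsilon_1\varepsilon_2\varepsilon_3).
$$
Changing the sign of $u_i$ changes $\varepsilon_j$ and
$\varepsilon_k$. Hence the determinant is nonzero exactly when all
$u_i\ne0$ and the lifts can be chosen with all $\varepsilon_k=1$. By
(\ref{eq:delta}) and (\ref{eq:diff}), $\varepsilon_k=1$ means
$s_k=\pi(M_j-M_i)$.
\end{proof}

The {\bf Great Poncelet Theorem for triangles} is the following
statement.

\begin{quote}\it
Suppose that $C_{s_1},C_{s_2},C_{s_3}$ have a Poncelet triangle. Then
for any tangents $b_1,b_2$ to $C$ meeting on $C_{s_3}$ there is a
tangent $b_3$ to $C$ with $b_2\cap b_3\in C_{s_1}$ and
$b_3\cap b_1\in C_{s_2}$, such that $b_1,b_2,b_3$ is again a Poncelet
triangle unless two of its sides coincide or one is a common tangent.
\end{quote}

The final proviso, tacit in \cite{Dr}, is necessary by Lemma
\ref{lem:ceva}. The incidences are asserted without exception.

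\begin{theorem}\label{th:pon}
The following statements are equivalent:
\begin{itemize}
\item[(a)] the operation $*$ of $(\Gamma_2,\mathbb Z_2)$ is associative;
\item[(b)] its action $\circ$ on $\Gamma_1$ is associative;
\item[(c)] the Great Poncelet Theorem for triangles holds for $C$ and
the pencil;
\item[(d)] chord addition on $\Gamma_2$ is associative.
\end{itemize}
Moreover, all of them are true.
\end{theorem}

\begin{proof}
{\it (d) implies (a), (b) and (c).} Under (d), both sides of (b) are
$[M\pm X\pm Y]$, and both sides of (a) are the image of this multiset
under $\pi$.

For (c), lift the given triangle to $M_1,M_2,M_3$ as in Lemma
\ref{lem:ceva}. By Theorem \ref{th:law}, $b_1,b_2$ have lifts with
$N_2-N_1=\pm(M_2-M_1)$. Negating both lifts if needed, we may take the
plus sign. Then $N_1=M_1+T$ and $N_2=M_2+T$ for some $T$. Let $b_3$ be
the tangent under $N_3=M_3+T$. Since $N_j-N_i=M_j-M_i$, Theorem
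\ref{th:law} gives the incidences and Lemma \ref{lem:ceva} gives the
rest.

\smallskip
{\it Each of (a), (b), (c) implies (d).} For points $M,X,Y$ put
\begin{equation}\label{eq:triple}
M_1=M,\quad M_2=M+X,\quad M_3=(M+X)+Y,\quad Z=M_3-M.
\end{equation}
Then $X=M_2-M_1$, $Y=M_3-M_2$ and $M_3=M+Z$. In particular,
$(M,X,Y)\mapsto(M_1,M_2,M_3)$ is an automorphism of $\Gamma_2^3$. So
for generic $(M,X,Y)$ the $M_i$ lie over distinct tangents, none of
them common, and the conics $C_{\pi(X)},C_{\pi(Y)},C_{\pi(Z)}$ are
smooth. We claim that for such a triple each of (a), (b), (c) gives
\begin{equation}\label{eq:weak}
(M+X)+Y=\pm\bigl(M\pm(X\pm Y)\bigr)\quad\text{for some choice of signs.}
\end{equation}

For (a) and (b), this says that one particular element of one multiset
belongs to the other. For (c), the tangents under the $M_i$ form a
Poncelet triangle by Lemma \ref{lem:ceva}. The tangents $b_1,b_2$
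under $O$ and $X$ meet on $C_{\pi(X)}$. Let $N$ be a lift of the
tangent $b_3$ given by (c). By Theorem \ref{th:law}, the incidence
$b_3\cap b_1\in C_{\pi(Z)}$ gives $N=\pm Z$, and
$b_2\cap b_3\in C_{\pi(Y)}$ gives $N=\pm(X\pm Y)$. As $M_3=M+Z$, the
claim follows.

Each of the eight choices of signs in (\ref{eq:weak}) defines a closed
subvariety of the irreducible variety $\Gamma_2^3$. Hence one choice
holds identically. Setting two of $M,X,Y$ equal to $O$, in each of the
three ways, shows that all its signs are plus. This is (d).

\smallskip
{\it (d) is true.} Apply Lemma \ref{lem:gram} to a generic triple
(\ref{eq:triple}). By (\ref{eq:diff}), the points $X,Y,-Z$ are cut out
by a line. So $Z=X+Y$, that is, $(M+X)+Y=M+(X+Y)$. By continuity this
holds for all $M,X,Y$.
\end{proof}

\noindent{\bf Conclusion.} {\it The two-valued law behind the
Kowalevski change of variables, its associativity and the Poncelet
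porism for triangles all follow from the Gram determinant of three
tangents.}

\end{document}
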